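\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\va}{va}
\DeclareMathOperator{\KL}{KL}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\title{The vertex arboricity of random regular graphs\\ and its expectation threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}
{\bf Abstract}
\end{center}

\noindent Let $\va(G)$ be the least number of induced forests that partition the vertices of $G$, and let $G_{n,d}$ be the random $d$-regular graph. Earlier results determine $\va(G_{n,d})$ up to a factor that tends to $1$ as $d$ grows. We give an explicit integer $k_d$ such that, for every large fixed $d$, $\va(G_{n,d})$ is $k_d$ or $k_d+1$ with high probability. The value is $k_d$ for all $d$ outside a set of density zero, and it is $k_d+1$ for infinitely many $d$. The same holds for the number of colours needed to avoid a giant monochromatic component, and for the number of parts in a partition into planar graphs.

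\section{Introduction}

The \emph{vertex arboricity} $\va(G)$, introduced by Chartrand, Kronk and Wall \cite{CKW}, is the least $k$ for which the vertices of $G$ can be coloured with $k$ colours without creating a monochromatic cycle. We write $G_{n,d}$ for a uniformly random $d$-regular graph on $[n]=\{1,\dots,n\}$, where $d$ is fixed and $dn$ is even. An event holds ``with high probability'', or ``whp'', if its probability tends to $1$ as $n\to\infty$.

For proper colourings, the corresponding problem has a long history. Frieze and {\L}uczak \cite{FL} showed that $\chi(G_{n,d})$ is asymptotic to $d/(2\log d)$ for large $d$. Achlioptas and Naor \cite{AN} identified the two possible values of the chromatic number of a sparse binomial random graph. Their method was carried over to $G_{n,d}$ by Achlioptas and Moore \cite{AM}, who obtained three possible values, and by Kemkes, P\'erez-Gim\'enez and Wormald \cite{KPW}, who obtained two. Coja-Oghlan, Efthymiou and Hetterich \cite{CEH} then found the exact value of $\chi(G_{n,d})$ for almost all $d$.

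Much less is known when the colour classes are forests. Bau, Wormald and Zhou \cite{BWZ} bounded the order of a single induced forest in $G_{n,d}$. Janson and Thomason \cite{JT} showed that this problem is asymptotically the same as finding a large induced subgraph with small components, and Rahman \cite{Rahman} proved that such a subgraph has density at most $(2+o_d(1))\log d/d$. Together with $\va\le\chi$, these results give $\va(G_{n,d})=(1+o_d(1))d/(2\log d)$ whp. We know of no sharper result for large $d$. For $d=5$, partitions into two induced forests appear in recent work of Jafari \cite{Jafari}.

Closely related is the \emph{$t$-component chromatic number} $\chi^t(G)$, the least number of colours in a colouring whose monochromatic components have at most $t$ vertices. Broutin and Kang \cite{BK} studied it in binomial random graphs. Their results for sparse graphs are first-order estimates, and they remark that this range is not completely understood. One can also fix a class $\cC$ of graphs and ask for the least number $\chi_\cC(G)$ of parts in a partition of $V(G)$ into sets that induce members of $\cC$.

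In this paper we determine these parameters of $G_{n,d}$ exactly for almost all $d$. Define
\begin{equation}\label{eq:Phi}
\Phi(d,k):=\log(d-1)+\Big(\frac d2-1\Big)\log\frac{1-1/k}{1-k/(d-1)^2},
\qquad k_d:=\min\{k\ge2:\Phi(d,k)\ge0\}.
\end{equation}
We will see that the expected number of partitions into $k$ induced forests is at most $e^{(\Phi(d,k)+o(1))n}$, so we call $k_d$ the \emph{expectation threshold}. It is smaller than $\chi(G_{n,d})$ by an amount of order $d\log\log d/\log^2d$.

\begin{thm}\label{thm:main}
There are constants $d_0$ and $0<\eps_0<C_0$ such that, for every fixed $d\ge d_0$:
\begin{enumerate}
\item[(i)] $\va(G_{n,d})\in\{k_d,k_d+1\}$ whp.
\item[(ii)] If $\Phi(d,k_d)\ge C_0/d$, then $\va(G_{n,d})=k_d$ whp.
\item[(iii)] If $\Phi(d,k_d)\le \eps_0/d$, then $\va(G_{n,d})=k_d+1$ whp.
\end{enumerate}
The hypothesis of (ii) fails for at most one $d$ with any given value of $k_d$, and hence for only $O(D/\log D)$ degrees $d\le D$. The hypothesis of (iii) holds for infinitely many $d$.
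\end{thm}

\begin{thm}\label{thm:other}
For every $d\ge d_0$ there is $t_0=t_0(d)$ such that (i)--(iii) also hold for $\chi^t(G_{n,d})$ whenever $t_0\le t=o(n)$. They hold as well for $\chi_\cC(G_{n,d})$, where $\cC$ is any fixed minor-closed class that contains all forests and excludes some graph.
\end{thm}

Both theorems come from the two propositions below. The \emph{excess} of a colouring is the least number of monochromatic edges whose deletion destroys all monochromatic cycles.

\begin{prop}\label{prop:upper}
Let $d\ge d_0$ and $k\in\{k_d,k_d+1\}$, and suppose that $\Phi(d,k)\ge C_0/d$. Then, for some $t_0=t_0(d)$, whp $G_{n,d}$ has a $k$-colouring in which every monochromatic component is a tree with at most $t_0$ vertices.
\end{prop}

\begin{prop}\label{prop:lower}
Let $d\ge d_0$ and $k\in\{k_d-1,k_d\}$, and suppose that $\Phi(d,k)\le\eps_0/d$. Then, for some $\gamma=\gamma(d)>0$, whp every $k$-colouring of $G_{n,d}$ has excess more than $\gamma n$.
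\end{prop}

Acyclicity is not a local condition, so we apply the second moment method to locally defined labellings instead. In these, most vertices point to a parent of their own colour. The others, a fraction of about $1/(2\log d)$, form unoriented subcritical clusters. The clusters are responsible for the denominator in \eqref{eq:Phi}, which changes $k_d$ by an unbounded amount.

Several ideas are taken from earlier work. We optimise over doubly stochastic overlap matrices as in \cite{AN}, and treat their large entries separately as in \cite{CV,CEH}. We boost a small success probability by concentration, following Frieze \cite{Frieze}, and recolour a small closed set, following {\L}uczak \cite{Luczak}. Expansion of the graph of monochromatic trees is also used in \cite{Jafari}. Proposition \ref{prop:lower} counts only locally optimal colourings, as Achlioptas and Molloy \cite{AMol} did for proper colourings. Hofstad \cite{Hofstad} used maximality in a similar way to separate the largest induced tree of $G_{n,p}$ from its expectation threshold, and the second bound in Lemma \ref{lem:Gamma} is an entropy analogue of his estimate for two heavily overlapping trees.

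Section \ref{sec:first} contains the first moment calculation and Section \ref{sec:second} the second. Proposition \ref{prop:upper} is proved in Section \ref{sec:repair} and Proposition \ref{prop:lower} in Section \ref{sec:drift}. We deduce the theorems in Section \ref{sec:proofs} and discuss what remains open in Section \ref{sec:closing}. Two elementary lemmas are left to an appendix.

\subsection{Key definitions and inequalities}

Logarithms are natural and $d$ is always sufficiently large. The constants in $O(\cdot)$ and $\Omega(\cdot)$ are absolute, and $o_d(1)$ tends to $0$ as $d\to\infty$. The expressions $o(1)$, $o(n)$ and $n^{O(1)}$ refer to $n\to\infty$ with all other parameters fixed.

The function $\Phi$ increases with $k$, and $k_d=(1+o_d(1))d/(2\log d)$. For real $k\log k\le d\le 3k\log k$, differentiation gives
\begin{equation}\label{eq:deriv}
\partial_d\Phi=-\frac{1+o_d(1)}{2k},\qquad \partial_k\Phi=(1+o_d(1))\frac{d}{2k^2},
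\end{equation}
as well as $\partial_d^2\Phi=O(d^{-2})$, $\partial_d\partial_k\Phi=O(k^{-2})$ and $\partial_k^2\Phi=O(dk^{-3})$. From now on $|k-k_d|\le1$, and we write $\Phi=\Phi(d,k)$ and $c=d/k$. Then $\Phi=o_d(1)$ by \eqref{eq:deriv}, and expanding \eqref{eq:Phi} yields
\begin{equation}\label{eq:expand}
\Phi=\log d-\frac c2+\frac1{2c}+\omega+O(1/d),\quad\text{where }\omega:=\frac{4-c}{4k};
\qquad c=2\log d+o_d(1).
\end{equation}

Let $\eta(t)=-t\log t$ and $h(t)=\eta(t)+\eta(1-t)$. We write $H$ for entropy and $\KL$ for relative entropy. The latter is a sum of nonnegative terms $D(s\|t):=s\log(s/t)-s+t$. The ratio $D(s\|t)/(s-t)^2=\int_0^1\frac{(1-x)\,dx}{t+x(s-t)}$ decreases in $s$. Therefore
\begin{equation}\label{eq:D}
\frac{\log(m/t)-1}{m}\,(s-t)^2\le D(s\|t)\le\frac{(s-t)^2}{t}\qquad\text{for }0\le s\le m.
\end{equation}
We also use the log-sum inequality, often in the form
\begin{equation}\label{eq:gibbs}
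\sum_i\big(\eta(t_i)+t_i\log a_i\big)\le\eta(t)+t\log\sum_ia_i,\qquad t=\sum_it_i.
\end{equation}

We work in the pairing model: every vertex has $d$ half-edges, and $\cP$ is a uniformly random perfect matching of all $dn$ of them. Statements that hold whp for $\cP$ hold whp for $G_{n,d}$, and the expected number of cycles of any fixed length is bounded \cite{Wormald}.

Suppose that $2m\le dn$ half-edges carry labels from a fixed finite set, with frequencies $p$, and are matched uniformly at random. The \emph{table} of the matching is the law of the ordered pair of labels on a uniformly chosen directed edge. By Stirling's formula, a feasible table $\psi$ has probability
\begin{equation}\label{eq:table}
n^{O(1)}\exp\{-m\KL(\psi\|p\otimes p)\},
\end{equation}
where $n^{O(1)}$ lies between two powers of $n$. Given $\psi$, the matching can be generated in two rounds. First, each half-edge is told the label of its partner, uniformly at random subject to the prescribed counts. Then the half-edges are matched uniformly, independently for each pair of labels.

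\begin{lem}\label{lem:sparse}
For every $\gamma>0$ there is $\zeta=\zeta(d,\gamma)>0$ such that whp every set of $u\le\zeta n$ vertices spans at most $(1+\gamma)u$ edges.
\end{lem}

\begin{proof}
Put $t=\lfloor(1+\gamma)u\rfloor+1$. The expected number of $u$-sets that span at least $t$ edges is at most $(en/u)^u(edu/n)^t\le(C(u/n)^\gamma)^u$, where $C=C(d,\gamma)$. For small $\zeta$, the sum over $1\le u\le\zeta n$ is $o(1)$.
\end{proof}

\section{First moment calculation}\label{sec:first}

A \emph{coloured forest} $(\sigma,F)$ consists of a set $F$ of disjoint pairs of half-edges that forms a forest on $[n]$, together with a map $\sigma:[n]\to[k]$ that is constant on each tree of $F$. Let $m(F)=dn/2-|F|$.

\begin{lem}\label{lem:first}
$\displaystyle\sum_{(\sigma,F)}\Pr[F\subseteq\cP]\,(1-1/k)^{m(F)}\le n^{O(1)}e^{\Phi n}$.
\end{lem}

\begin{proof}
Let $U(x)$ be the exponential generating function of trees built from vertices with $d$ half-edges each. Let $B(x)$ count the same trees with one unused half-edge distinguished. Then $B=dx(1+B)^{d-1}$. A tree has one more vertex than it has edges, so $U=x(1+B)^d-B^2/2$. Both series converge at $x_0=(d-2)^{d-2}/(d(d-1)^{d-1})$, where $B=1/(d-2)$ and $U=1/(2d(d-2))$. The number of coloured forests with $j$ trees is thus
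\[
n!\,[x^n]\frac{(kU(x))^j}{j!}\le\frac{n!}{x_0^n\,j!}\Big(\frac{k}{2d(d-2)}\Big)^j.
\]
Each of them has $m(F)=m_0+j$, where $m_0=(d/2-1)n$, and satisfies $\Pr[F\subseteq\cP]\le2^{m_0+j}(m_0+j)!/(dn-1)!!$. With $b=(k-1)/(d(d-2))$, the sum in the lemma is therefore at most
\[
\frac{n!\,(2-2/k)^{m_0}}{x_0^n\,(dn-1)!!}\sum_{j\ge0}\frac{(m_0+j)!}{j!}b^j
=\frac{n!\,m_0!\,(2-2/k)^{m_0}}{x_0^n\,(dn-1)!!\,(1-b)^{m_0+1}}.
\]
Stirling's formula and the identity $d(d-2)(1-b)=(d-1)^2-k$ show that this is $n^{O(1)}e^{\Phi n}$.
\end{proof}

Condition on $F\subseteq\cP$, and label the remaining $2m(F)$ half-edges by their colours. Let $p$ be the frequencies of these labels and $\psi$ their table, and put $I(\psi)=\KL(\psi\|p\otimes p)$. Let $\hat p$ be the law $p\otimes p$ conditioned off the diagonal. If $\psi$ vanishes on the diagonal, then
\begin{equation}\label{eq:stab}
I(\psi)=\KL(\psi\|\hat p)-\log\Big(1-\sum_ip_i^2\Big)\ge-\log\Big(1-\frac1k\Big)+\KL(\psi\|\hat p)+\sum_i\Big(p_i-\frac1k\Big)^2.
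\end{equation}
By \eqref{eq:table}, all remaining edges are bichromatic with probability at most $n^{O(1)}(1-1/k)^{m(F)}$. Lemma \ref{lem:first} now bounds the expected number of partitions into $k$ induced forests by $n^{O(1)}e^{\Phi n}$. In particular, $\va(G_{n,d})\ge k_d$ whp.

\section{Second moment calculation}\label{sec:second}

A \emph{labelling} gives every vertex a colour in $[k]$ and declares it \emph{free} or \emph{tied}; these two pieces of data form its \emph{spin}. In addition, each tied vertex either \emph{marks} exactly one of its half-edges or is a \emph{root}. A half-edge at a vertex of colour $i$ has label $(i,*)$ if the vertex is free, label $(i,1)$ if the half-edge is marked, and label $(i,0)$ otherwise. The following pairs of labels are \emph{compatible}:
\begin{center}
two unmarked labels of different colours;\qquad $(i,*)$ and $(i,*)$;\qquad $(i,1)$ and $(i,0)$.
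\end{center}
The \emph{type} $\mu=(\mu_V,\mu_E)$ of a labelling of $\cP$ consists of the empirical law $\mu_V$ of the states of the vertices and the table $\mu_E$. Both determine the law $\mu_H$ of the label of a random half-edge. By \eqref{eq:table}, the expected number of labellings of a feasible type $\mu$ is $n^{O(1)}e^{n\Lambda(\mu)}$, where
\begin{equation}\label{eq:Lambda}
\Lambda(\mu):=H(\mu_V)-\frac d2\KL(\mu_E\|\mu_H\otimes\mu_H).
\end{equation}
This is the entropy functional used, for example, in \cite{BS}.

We count labellings of one particular type $\mu^0$, which depends on a parameter $0<q\le q_*:=1/(d-2)$. Give weight $q$ to the labels $(i,*)$ and $(i,1)$, and weight $r:=1/(k-1)-q$ to $(i,0)$. For a compatible pair, let $\mu_E^0(\ell,\ell')$ be the product of the two weights divided by $N:=k((q+r)(1+q)+qr)$. For other pairs let it be $0$. The marginal of $\mu_E^0$ is
\[
\mu_H^0(i,*)=\frac{q(1+q)}N,\qquad\mu_H^0(i,0)=\frac{r(1+q)}N,\qquad\mu_H^0(i,1)=\frac{qr}N.
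\]
Accordingly, under $\mu_V^0$ a vertex has a uniform colour and is free with probability $y:=kq(1+q)/N$. A tied vertex marks any given half-edge with probability $\alpha:=q/(1+2q)$, and is a root with probability $\eps:=1-d\alpha$. Note that $\eps>0$ exactly when $q<q_*$.

When $q=q_*$ there are no roots, and
\begin{equation}\label{eq:y}
N=\frac{k((d-1)^2-k)}{(k-1)(d-2)^2},\qquad y=\frac{(k-1)(d-1)}{(d-1)^2-k},\qquad 0\le\frac1c-y=O(1/d).
\end{equation}
In this case the two terms of \eqref{eq:Lambda} are $\log(N/q)-y\log(1+q)-(1-y)\log r$ and $\frac d2\log N-(d-1+y)\log(1+q)-(1-y)\log r$. Hence
\[
\Lambda(\mu^0)=(d-1)\log(1+q)-\log q-(d/2-1)\log N=\Phi\qquad\text{when }q=q_*.
\]

A pair of labellings has a type as well, with pairs of states and pairs of labels, and \eqref{eq:Lambda} is again the exponent of the expected count. A \emph{pair type} is any such $\mu$, with real entries, whose two projections both equal $\mu^0$. The rest of this section proves the following lemma.

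\begin{lem}\label{lem:second}
There is an absolute constant $C_0$ such that, if $\Phi\ge C_0/d$ and $q<q_*$ is sufficiently close to $q_*$, then $\Lambda(\mu)\le2\Lambda(\mu^0)$ for every pair type $\mu$.
\end{lem}

The \emph{cell} $x=(i,j)$ is the set of vertices with colour $i$ in the first labelling and colour $j$ in the second. Write its size as $P_xn/k$, so that $P$ is a doubly stochastic matrix. We distinguish two cases according to the largest entry of $P$.

\subsection{Case 1: all entries of $P$ are at most $2/3$}

Let $\pi$ be the law of a spin under $\mu^0$. Write the law of the pair of spins under $\mu$ as $\rho=(1+\varphi)\,\pi\otimes\pi$, and put $I=\KL(\rho\|\pi\otimes\pi)$. Let $\nu$ be the following law on pairs of labels: draw the two spins from $\rho$, and then, independently in each tied coordinate, mark the half-edge with probability $\alpha$. Put $W=\mu_E^0/(\mu_H^0\otimes\mu_H^0)$. Let $Q$ be the measure $\nu\otimes\nu$ on edges, multiplied by one factor $W$ for each of the two labellings, and let $|Q|$ be its total mass. Both projections of $\mu$ equal $\mu^0$, so
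\begin{equation}\label{eq:identity}
\Lambda(\mu)-2\Lambda(\mu^0)=-\KL(\mu_V\|\mu_V^0\otimes\mu_V^0)+d\KL(\mu_H\|\nu)+\frac d2(|Q|-1)-\frac d2\sum D(\mu_E\|Q),
\end{equation}
where the last sum runs over all entries of the table.

We first compare $\varphi$ with $I$. Let $J$ denote conditional expectation given the colour, acting on $L^2(\pi)$. Set $\varphi_0=(J\otimes J)\varphi$, $\varphi_1=(J\otimes1)\varphi$ and $\varphi_2=(1\otimes J)\varphi$. These correspond to images of $\rho$, whose relative entropies are at most $I$. We apply \eqref{eq:D} to each entry of each of these laws. For the law of the two colours we take $m=2/(3k)$. For the others we take $m=\pi(\xi)$, where $\xi$ is a spin that the entry specifies. Since $y/k\le\pi\le1/k$, we obtain
\begin{equation}\label{eq:chi}
\|\varphi_0\|^2\le\frac{2kI}{3(\log k-2)},\qquad
\|\varphi_1\|^2,\|\varphi_2\|^2\le\frac{kI}{\log k-1},\qquad
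\|\varphi\|^2\le\frac{kI}{y(\log k-1)}=O(kI).
\end{equation}

Let $L$ be the transition operator of the spin across an edge under $\mu_E^0$. Then $|Q|-1=\langle\varphi,(L\otimes L)\varphi\rangle$, since $\varphi$ has mean zero in each variable. Let $L_0$ be the operator that moves to a uniformly random different colour and chooses ``free'' with probability $y$. The diagonal entries of $L$ are $O(1/d)$, and its other entries are $1+O(1/d)$ times those of $L_0$. Hence $\|L-L_0\|=O(1/d)$. On functions of mean zero we have $L_0=-J/(k-1)$. Expanding $L\otimes L$ and using \eqref{eq:chi} gives
\begin{equation}\label{eq:Q}
\frac d2(|Q|-1)\le\frac{d\,\|\varphi_0\|^2}{2(k-1)^2}+O\Big(\frac{\|\varphi_1\|^2+\|\varphi_2\|^2}k+\frac{\|\varphi\|^2}d\Big)\le\Big(\frac23+o_d(1)\Big)I.
\end{equation}

Next we deal with the marks. By the chain rule, the first two terms on the right of \eqref{eq:identity} equal $-I+\sum\rho\cdot(dK_H-K_V)$. Here the sum is over pairs of spins, and $K_H,K_V$ are the two relative entropies conditional on the pair. If both spins are free, then $K_H=K_V=0$. If exactly one is tied, with conditional root probability $\eps_1$, then
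\[
dK_H=D(1-\eps_1\|1-\eps)+D(d-1+\eps_1\|d-1+\eps)\le D(1-\eps_1\|1-\eps)+D(\eps_1\|\eps)\le K_V.
\]

Suppose that both spins are tied. Let $\eps_1,\eps_2$ be the conditional root probabilities, and let $s$ be the conditional probability that both labellings mark the same half-edge. The reference values are $\eps$ and $s_0:=d\alpha^2\le1/d$. The mean number of half-edges marked only in labelling $a$ is $u_a=1-s-\eps_a$, with reference value $u_0=1-s_0-\eps\ge1/2$. By \eqref{eq:D},
\begin{align*}
dK_H&=D(s\|s_0)+D(u_1\|u_0)+D(u_2\|u_0)+D(d-s-u_1-u_2\,\|\,d-s_0-2u_0)\\
&\le D(s\|s_0)+9(s-s_0)^2+5(\eps_1-\eps)^2+5(\eps_2-\eps)^2.
\end{align*}
On the other hand, for $a=1,2$ we have $K_V\ge D(s\|s_0)+D(\eps_a\|\eps)$, and $D(\eps_a\|\eps)\ge10(\eps_a-\eps)^2$ once $\eps\le e^{-11}$. Hence $dK_H-K_V\le9(s-s_0)^2$.

This gain is paid for by the last term of \eqref{eq:identity}. A half-edge marked in both labellings is always paired with an unmarked half-edge that has the same two spins. Since $W((i,1),(i,0))=1/\mu_H^0(i,0)$, the two table entries that describe such edges contribute exactly $\rho\,D(s\|s_1)$ to $\frac d2\sum D(\mu_E\|Q)$, where $s_1=s_0(1+\varphi)$. For two tied spins, $1+\varphi\le k/(1-y)\le2k$. So $s_1=o_d(1)$, and $D(s\|s_1)\ge18(s-s_1)^2$ by \eqref{eq:D}. It follows that
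\[
dK_H-K_V-D(s\|s_1)\le18(s_1-s_0)^2\le18\varphi^2/d^2.
\]
Summed against $\rho$, these terms give at most $36k\|\varphi\|^2/d^2=o_d(1)I$. Together with \eqref{eq:identity} and \eqref{eq:Q}, this proves $\Lambda(\mu)-2\Lambda(\mu^0)\le-I/4\le0$.

\subsection{Case 2: some entry of $P$ is at least $2/3$}

Here we take $q=q_*$ and prove the strict inequality $\Lambda(\mu)<2\Phi$. This is enough. Indeed, the pair types covered by this case, with $q$ ranging over $[q_*/2,q_*]$, form a compact set on which $\Lambda(\mu)-2\Lambda(\mu^0)$ is continuous. So the inequality persists for $q$ close to $q_*$.

\subsubsection{A general upper bound for $\Lambda(\mu)$}

We measure sizes in units of $n/k$ and usually omit the index $x$ of the cell. Write $P=g+b+b'+f$. The four terms count the vertices of the cell that are tied in both labellings, tied only in the first, tied only in the second, and free in both. Put
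\[
u=1-y-g-b,\qquad u'=1-y-g-b'.
\]
Thus $u$ counts the vertices in the other cells of the same row that are tied in the first labelling, and $u'$ plays the same role for the column. Let $gw$ count the vertices of the cell that carry two marks on different half-edges. Let $g(w-z)$ count the edges inside the cell that carry the first mark at one end and the second mark at the other. Then $0\le z\le w\le1$, and
\begin{equation}\label{eq:HV}
H(\mu_V)\le\log k+\frac1k\sum_x\Big(\eta(g)+\eta(b)+\eta(b')+\eta(f)+g\,h(w)+\big(g(1+w)+b+b'\big)\log d\Big).
\end{equation}

We bound $\frac d2\KL(\mu_E\|\mu_H\otimes\mu_H)$ from below by splitting the edges into classes. Consider a class of marked edges that has $e$ edges per vertex, and that would have $e_0$ if the table were $\mu_H\otimes\mu_H$. By the log-sum inequality, it contributes at least $e\log(e/e_0)$. For each cell we use the following four classes, along with the mirror images of the last two.
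\begin{center}
\begin{tabular}{l|c|c}
class & $ke$ & lower bound on $e/e_0$\\ \hline
both marks on one half-edge & $g(1-w)$ & $k/g$\\
the two marks at opposite ends & $g(w-z)$ & $kd(w-z)/(gw^2)$\\
first mark only, at a vertex tied in both & $gz$ & $kz/(wu)$\\
first mark only, at a vertex free in the second & $b$ & $k/(u+b)$
\end{tabular}
\end{center}
The last column records where the other end can lie. In the first two classes it is a vertex of the same cell that is tied in both labellings. In the third it is one of the vertices counted by $u$, and in the fourth it is counted by $u$ or by $b$. The total number of marked edges per vertex is
\[
M=\frac1k\sum_x\big(g(1+z)+b+b'\big)\le2.
\]

It remains to treat the unmarked edges. Let $\Pi$ be the probability that unmarked half-edges at two independent uniform vertices are compatible in both labellings. By inclusion-exclusion,
\[
\Pi=1-\frac{2-2y^2-\Theta}k,\qquad\Theta=\frac1k\sum_x\Theta_x,\qquad\Theta_x=P^2-(b'+f)^2-(b+f)^2+f^2\in[0,P^2].
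\]
For a pair of spins $\xi$, let $m_\xi\le2$ be the mean number of half-edges at such a vertex that carry at least one mark. The unmarked label with spins $\xi$ has $\mu_H$-mass $\rho(\xi)(1-m_\xi/d)$, where $\rho$ is again the law of the pair of spins. We first compute the contribution of the unmarked edges with $\rho$ in place of $\mu_H$. By the log-sum inequality it is at least
\[
\Big(\frac d2-M\Big)\log\frac{1-2M/d}{\Pi}\ge-M-\Big(\frac d2-M\Big)\log\Pi.
\]
Restoring $\mu_H$ adds at least $m_\xi/d$ for each end of an unmarked edge. Only $2M\le4$ half-edges per vertex lie in marked edges, so the total added is at least $\sum_\xi\rho(\xi)m_\xi-8/d$. Finally, $\sum_\xi\rho(\xi)m_\xi-M=\frac1k\sum_xg(w-z)$.

Subtracting all these contributions from \eqref{eq:HV} gives
\begin{equation}\label{eq:general}
\Lambda(\mu)\le\log k+\frac1k\sum_x\Psi_x+\Big(\frac d2-M\Big)\log\Pi+\frac8d,
\end{equation}
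where
\begin{align}
\Psi_x={}&\eta(g)+\eta(b)+\eta(b')+\eta(f)+b\log(c(u+b))+b'\log(c(u'+b'))\notag\\
&+g\Big((1+z)\log c+(1-z)\log g+z\log(uu')+\Gamma(w,z)\Big),\label{eq:Psi}\\
\Gamma(w,z)={}&\eta(1-w)+\eta(w-z)+2\eta(z)-\eta(w)-(w-z).\label{eq:Gamma}
\end{align}

\subsubsection{Splitting the bound into rows}

Call a row of $P$ \emph{big} if it has an entry $1-\delta_i\ge2/3$, and \emph{small} otherwise. The cell of that entry is its \emph{big cell}. Big cells lie in distinct columns. For a small row $i$, put
\[
\kappa_i=\sum_jD(P_{ij}\|1/k),\qquad V_i=\sum_j(P_{ij}-1/k)^2\le\frac{2\kappa_i}{3(\log k-2)},
\]
where the inequality comes from \eqref{eq:D}. Let $\beta\ge1/k$ be the fraction of big rows, and set $\Delta=\frac1k\sum_{\rm big}\delta_i$ and $\kappa=\frac1k\sum_{\rm small}\kappa_i$.

In a big row, $\sum_j\Theta_{ij}$ lies between $(1-\delta_i)^2-2y^2$ and $1$. In a small row it lies between $0$ and $1/k+V_i$. Hence $A:=2-2y^2-\Theta$ satisfies $A=2-\beta+O(\Delta+\kappa+c^{-2})$. We also have $M\le2-\beta+\Delta+\frac1k\sum gz$, where the sum is over the big cells. Now
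\[
\Big(\frac d2-M\Big)\log\Pi=-\frac{cA}2-\frac{cA^2}{4k}+\frac{MA}k+O(1/d).
\]
We keep the first term as it is and insert the estimates for $A$ and $M$ into the other two. Since $(2-\beta)^2=\beta+4(1-\beta)-\beta(1-\beta)$ and $cy^2=1/c+O(1/d)$, the bound \eqref{eq:general} becomes
\begin{equation}\label{eq:rows}
\Lambda(\mu)\le\frac1k\sum_iR_i+O\Big(\frac ck\big(\beta(1-\beta)+\Delta+\kappa\big)+\frac1d\Big),
\end{equation}
where
\[
R_i=\log k-c+\frac1c+\sum_j\Big(\Psi_{ij}+\frac c2\Theta_{ij}\Big)+
\begin{cases}4\omega&\text{if row $i$ is small,}\\ \omega+2gz/k&\text{if row $i$ is big.}\end{cases}
\]
In the second line, $g$ and $z$ are the parameters of the big cell.

\subsubsection{Small rows}

We begin with an estimate that holds for every cell. Put $\bar y=1-y$. By the first bound in Lemma \ref{lem:Gamma} and by \eqref{eq:gibbs}, the large bracket in \eqref{eq:Psi} is at most $\log(c^2uu'+2cg)$. Since $u,u'\le\bar y(1-g)$, this is at most $2\log(c\bar y)-2g+g^2+3g/c$. Furthermore, $u+b\le\bar y$, $u'+b'\le\bar y$ and $-2g^2\le-2P^2+4P(b+b'+f)$. We apply \eqref{eq:gibbs} to $g,b,b',f$ with the weights $(c\bar y)^2$, $c\bar ye^{4P}$, $c\bar ye^{4P}$ and $e^{4P}$. By \eqref{eq:y}, these weights add up to $c^2(1+O(1/d+P/c))$. Therefore
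\begin{equation}\label{eq:cell}
\Psi_x\le\eta(P)+2P\log c-2P^2+P^3+O\big(P^2/c+P/d\big).
\end{equation}

In a small row we have $\sum\eta(P)=\log k-\kappa_i$, $\sum P^2=1/k+V_i$ and $\sum P^3\le4V_i+4/k^2$. Using $\Theta_x\le P^2$, the identity $c/(2k)-2/k=-2\omega$ and \eqref{eq:expand}, we obtain
\begin{equation}\label{eq:small}
R_i\le2\Phi-\kappa_i+\Big(\frac c2+O(1)\Big)V_i+O(1/d)\le2\Phi-\frac{\kappa_i}4+O(1/d).
\end{equation}

\subsubsection{Big rows}

Write $\delta=\delta_i\le1/3$. By \eqref{eq:cell}, the cells of the row other than the big one contribute at most
\[
\eta(\delta)+\delta\log k+2\delta\log c+\frac c2\delta^2+O(\delta)
\]
to $\sum_j(\Psi_{ij}+\frac c2\Theta_{ij})$.

In the big cell we have $u,u'\le\delta$ and $g\ge2/3-2y\ge1/2$. By the second bound in Lemma \ref{lem:Gamma}, the term $\eta(g)$, the second line of \eqref{eq:Psi} and the term $2gz/k$ add up to at most
\[
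g\log c+\max_{z\ge0}\Big(z\log(3c\delta^2)+\frac32z\log\frac ez\Big)=g\log c+\frac32(3c\delta^2)^{2/3}.
\]
Next, $\eta(b)+b\log(u+b)\le u\le\delta$, and the same holds for $b'$. Both $b+f$ and $b'+f$ are at least $y-\delta$, so $\Theta_x\le(1-\delta)^2-2y^2+f^2+4y\delta$. The function $\eta(f)-f\log c+cf^2/2$ is nondecreasing, because its derivative is $cf-1-\log(cf)$. As $f\le y\le1/c$, its value is at most $1/(2c)$. The big cell therefore satisfies
\[
\Psi_x+\frac c2\Theta_x+\frac{2gz}k\le(1-\delta)\log c+\frac c2(1-\delta)^2-\frac1{2c}+O\big(\delta+(c\delta^2)^{2/3}+1/d\big).
\]
Adding the two contributions and using \eqref{eq:expand} gives
\[
R_i+\delta\le\Phi+\eta(\delta)-\delta(1-2\delta)\log d+O\big(\delta+(c\delta^2)^{2/3}\big)+O(1/d).
\]
If $\delta\le c^{-2}$, the terms involving $\delta$ on the right total at most $\delta\log(C/(\delta d))\le C/d$, for an absolute constant $C$. If $c^{-2}<\delta\le1/3$, they total at most $\delta(O(c^{2/3})-\frac13\log d)<0$. In either case,
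\begin{equation}\label{eq:big}
R_i\le\Phi-\delta_i+O(1/d).
\end{equation}

\subsubsection{Summing the rows}

Let $a_i$ be the mass that a small row $i$ places on the columns containing big cells. These masses add up to at most $k\Delta$. Applying \eqref{eq:gibbs} with weight $1/e$ on those columns and weight $1$ on the others, we get
\[
\kappa_i\ge-a_i-\log\big(1-(1-1/e)\beta\big)\ge\beta/2-a_i.
\]
Hence $\kappa+\Delta\ge\beta(1-\beta)/2$. Substituting \eqref{eq:small} and \eqref{eq:big} into \eqref{eq:rows} now yields
\[
\Lambda(\mu)\le(2-\beta)\Phi-\frac{\beta(1-\beta)}{20}+\frac{C_1}d
\]
for an absolute constant $C_1>0$. Set $C_0=2C_1$. If $\beta=1$, the right side is less than $2\Phi$ because $\Phi\ge C_0/d$. Otherwise $\beta(1-\beta)\ge1/(2k)$, which is much larger than $1/d$, and again the right side is less than $2\Phi$. This completes the proof of Lemma \ref{lem:second}.

\section{From labellings to bounded trees}\label{sec:repair}

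We now prove Proposition \ref{prop:upper}. Fix a rational $q<q_*$ for which Lemma \ref{lem:second} holds. To begin with, let $n$ be a multiple of a fixed even integer $n_0$, chosen so that $\mu^0$ is feasible. Let $X$ be the number of labellings of $\cP$ of type $\mu^0$. There are polynomially many feasible pair types, so Lemma \ref{lem:second} gives $\EE[X^2]\le n^{O(1)}\EE[X]^2$.

Let $K$ be a large constant, depending on $d$ and $q$, and put $\tau=K^{-7}$ and $T=\lceil\tau n\rceil$. A \emph{small tree} is a monochromatic component that is a tree with at most $K$ vertices. A labelling of type $\mu^0$ is \emph{good} if:
\begin{enumerate}
\item[(G1)] at most $\tau n/(10d)$ vertices lie outside small trees;
\item[(G2)] every family of $T$ small trees spans fewer than $3T/2$ bichromatic edges.
\end{enumerate}
Let $Y$ be the number of good labellings.

\begin{lem}\label{lem:good}
If $K$ is large enough, then $\EE[Y]\ge\EE[X]/2$ for all large $n$.
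\end{lem}

\begin{proof}
The ratio $\EE[Y]/\EE[X]$ is the probability that a fixed labelling with vertex statistics $\mu_V^0$ is good, conditional on the table being $\mu_E^0$. We use the two-round description that follows \eqref{eq:table}.

Explore the monochromatic component of a uniformly random vertex. For any bounded number of steps, the exploration converges to a branching process in which each unmarked half-edge lies in a monochromatic edge with probability $q/(1+q)$. The growth along unmarked half-edges is subcritical, since $q<q_*$ means that $(d-1)q/(1+q)<1$. If the starting vertex is tied, we also follow the path of marks that leads out of it. Each step of this path reaches a root with probability at least $\eps>0$, and the branches hanging from the path are subcritical processes of the same kind. The size of the limiting tree therefore has an exponential tail. So the expected fraction of vertices outside small trees converges to a limit that is exponentially small in $K$. By Markov's inequality, (G1) fails with probability at most $1/4$ when $K$ is large.

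For (G2), reveal the first round and all monochromatic edges. This determines the small trees. For each bichromatic pair of labels, what remains is a uniform bijection between two sets of size at least $\lambda n$, where $\lambda=\lambda(d,q)>0$. Any $t=\lceil3T/2\rceil\le\lambda n/2$ given pairs of half-edges are thus all present with probability at most $(2/(\lambda n))^t$. A family of $T$ small trees has at most $dKT$ half-edges. Hence (G2) fails with probability at most
\[
\binom nT\binom{(dKT)^2}{t}\Big(\frac2{\lambda n}\Big)^t\le\Big(\frac e\tau\Big)^T\Big(\frac{8d^2K^2\tau}\lambda\Big)^{3T/2}\le\big(CK^{-1/2}\big)^T,
\]
where $C=C(d,q)$. This is $o(1)$ for large $K$.
\end{proof}

Since $Y\le X$, the Cauchy--Schwarz inequality gives $\Pr[Y>0]\ge\EE[Y]^2/\EE[X^2]\ge n^{-O(1)}$. A \emph{switching} replaces two pairs of a pairing by two other pairs on the same four half-edges. Let $Z$ be the least number of switchings that turn $\cP$ into a pairing with a good labelling. One switching changes $Z$ by at most $1$, so \cite[Theorem 2.19]{Wormald} gives
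\[
\Pr[|Z-\EE Z|\ge t]\le2e^{-t^2/(dn)}.
\]
As $\Pr[Z=0]\ge n^{-O(1)}$, it follows that whp $Z=o(n)$.

For general $n$, delete the last $n-n_0\lfloor n/n_0\rfloor$ vertices, and match the half-edges that lose their partners uniformly at random. The result is a uniform pairing on the remaining vertices. So for all $n$, whp $G_{n,d}$ differs in only $o(n)$ vertices and edges from a pairing $\cP'$ that has a good labelling.

\begin{proof}[Proof of Proposition \ref{prop:upper}]
Call a small tree of $\cP'$ \emph{intact} if all edges at its vertices are the same in $\cP'$ and in $G_{n,d}$. Let $S_0$ be the set of vertices of $G_{n,d}$ outside intact trees. By (G1), $|S_0|\le\tau n/(10d)+o(n)$.

Start with $S=S_0$. As long as some intact tree outside $S$ sends at least two edges to $S$, add that tree to $S$. Suppose that $T$ trees are added. They bring at least $2T$ edges with them, and at most $d|S_0|\le T/2$ of these end in $S_0$. The other edges are bichromatic and join two added trees, which contradicts (G2). So the process stops with $|S|\le|S_0|+KT\le2K^{-6}n$.

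For large $K$, Lemma \ref{lem:sparse} with $\gamma=1/4$ shows that whp $S$ induces a $2$-degenerate graph. Recolour $S$ properly with the colours $1,2,3$, and leave all other colours unchanged. Every tree outside $S$ sends at most one edge to $S$, and edges between different trees outside $S$ are bichromatic. A monochromatic component is therefore either one of these trees, or one vertex of $S$ joined by single edges to at most $d$ of them. In both cases it is a tree with at most $t_0:=dK+1$ vertices.
\end{proof}

\section{Drift from the expectation threshold}\label{sec:drift}

A vertex with at most one neighbour in another colour class can be moved to that class without increasing the excess. A typical colouring has order $n/d$ such vertices, and this makes the estimate of Section \ref{sec:first} wasteful by a factor $e^{\Omega(n/d)}$.

\begin{proof}[Proof of Proposition \ref{prop:lower}]
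Suppose that some $k$-colouring has excess at most $\gamma n$. Among all such colourings choose $\sigma$ to minimise $\sum_v\sigma(v)$, and let $F$ be a maximal forest of monochromatic edges. Then:
\begin{enumerate}
\item[(a)] at most $\gamma n$ edges outside $F$ are monochromatic;
\item[(b)] every vertex $v$ sends at least two edges to each colour class $j<\sigma(v)$.
\end{enumerate}
Fix a coloured forest $(\sigma,F)$, write $m=m(F)$, and condition on $F\subseteq\cP$. We claim that, for an absolute constant $\eps_0>0$ and small $\gamma$,
\begin{equation}\label{eq:drift}
\Pr[\text{(a) and (b)}]\le n^{O(1)}(1-1/k)^m\,e^{-2\eps_0n/d}.
\end{equation}
The proposition follows from \eqref{eq:drift}, Lemma \ref{lem:first} and Markov's inequality. We may assume that $\eps_0<C_0$.

We use the notation of \eqref{eq:stab}. Suppose that $\psi$ vanishes on the diagonal and that $I(\psi)\le-\log(1-1/k)+2/d^2$. Then \eqref{eq:stab} gives $p_i=(1+O(1/c))/k$, so $\hat p_{ij}=(1+O(1/c))/k^2$. It also gives $D(\psi_{ij}\|\hat p_{ij})\le2/(ck)^2$. Thus, for a suitable absolute constant $C$, the table $\psi$ lies in the open set
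\[
\cN=\big\{\psi:\ |kp_i-1|<C/c\ \text{ and }\ |k^2\psi_{ij}-1|<C/c\ \text{ for all }i\ne j\big\}.
\]
By continuity and compactness, we can choose $\gamma>0$ so that every table with trace at most $\gamma$ satisfies
\[
I(\psi)\ge-\log(1-1/k)+\begin{cases}1/d^2&\text{if }\psi\notin\cN,\\-1/d^3&\text{if }\psi\in\cN.\end{cases}
\]
Condition (a) implies that the trace is at most $\gamma$. Since $dn/3\le m\le dn/2$, the estimate \eqref{eq:table} shows that the tables outside $\cN$ contribute at most $n^{O(1)}(1-1/k)^me^{-n/(3d)}$. It also shows that the tables in $\cN$ have total probability at most $n^{O(1)}(1-1/k)^me^{n/d^2}$. It is therefore enough to prove that, given any $\psi\in\cN$, condition (b) has probability at most $n^{O(1)}e^{-\Omega(n/d)}$.

Condition (b) depends only on the first round of the two-round description. That round can be generated as follows. Each remaining half-edge of colour $i$ independently chooses the partner colour $j$ with probability $\psi_{ij}/p_i$, and we condition on obtaining the prescribed counts. The conditioning event has probability at least $n^{-O(1)}$, so we may drop it at the cost of a factor $n^{O(1)}$. The vertices then behave independently.

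Let $v$ have colour $i>k/2$. It has at most $d$ remaining half-edges, and adding more can only help it to satisfy (b), so assume that it has $d$. For $j\le k/2$ we have $d\psi_{ij}/p_i=c+O(1)$. Hence exactly one half-edge of $v$ chooses $j$ with probability $\Omega(ce^{-c})$, which is $\Omega(c/d^2)$ by \eqref{eq:expand}. The coordinates of a multinomial vector are negatively associated \cite{JP}. So $v$ satisfies (b) with probability at most
\[
\big(1-\Omega(c/d^2)\big)^{\lfloor k/2\rfloor}=e^{-\Omega(1/d)}.
\]
As $\psi\in\cN$, the colours $i>k/2$ account for at least $dn/3$ of the remaining half-edges, and hence for at least $n/3$ vertices. This proves \eqref{eq:drift}.
\end{proof}

\section{Proofs of the theorems}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We have $\Phi(d,k_d-1)<0$ by definition, and $\Phi(d,k_d+1)=\Omega(d/k_d^2)\ge C_0/d$ by \eqref{eq:deriv}. Proposition \ref{prop:lower} with $k=k_d-1$ and Proposition \ref{prop:upper} with $k=k_d+1$ give (i). The two propositions with $k=k_d$ then give (ii) and (iii). The final assertions follow from Lemma \ref{lem:degrees} and the estimate $k_d=O(d/\log d)$.
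\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:other}]
The colouring in Proposition \ref{prop:upper} is admissible for both $\chi^t$ and $\chi_\cC$. In view of Proposition \ref{prop:lower}, it remains to show that, for each fixed $\gamma>0$, whp every admissible $k$-colouring has excess at most $3\gamma n$.

Suppose first that all monochromatic components have $o(n)$ vertices. By Lemma \ref{lem:sparse}, a component with $u$ vertices contributes at most $\gamma u+1$ to the excess. This is at most $2\gamma u$ when $u\ge1/\gamma$. A smaller component contributes only if it contains a cycle of length less than $1/\gamma$, and whp there are $o(n)$ such cycles. So the excess is at most $2\gamma n+o(n)$.

Now suppose that every colour class induces a graph in $\cC$, and let $K_s\notin\cC$. Alon, Seymour and Thomas \cite{AST} proved that a $K_s$-minor-free graph on $u$ vertices has a set of at most $s^{3/2}\sqrt u$ vertices whose removal leaves components with at most $2u/3$ vertices. Applying this repeatedly, we can remove $o(n)$ vertices so that all monochromatic components have at most $\sqrt n$ vertices. The removed vertices meet $o(n)$ edges, and the previous argument applies to the rest.
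\end{proof}

\section{Closing remarks}\label{sec:closing}

By \eqref{eq:deriv}, parts (ii) and (iii) say that partitions into $k$ induced forests cease to exist at a distance of order $1/\log k$ below the real root $d$ of $\Phi(d,k)=0$. We have not found the constant in this shift. For the rare degrees with $\eps_0/d<\Phi(d,k_d)<C_0/d$, our argument does not decide between the two values in (i). We have also made no attempt to compute $d_0$.

The binomial random graph $G_{n,d/n}$ is not covered by our proof. A tied vertex marks one half-edge whatever its degree, so the number of labellings is sensitive to fluctuations in the degrees. One possible remedy is to let the probability that a vertex is free depend on its degree. We expect that the vertex arboricity of $G_{n,d/n}$ also takes one of two explicit values.

\vspace{1cm}

\appendix

\noindent{\large\bf Appendix: two technical lemmas}

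\medskip

The first lemma bounds the function defined in \eqref{eq:Gamma}. Its first bound is used for all cells, and its second for the big cells.

\begin{lem}\label{lem:Gamma}
For $0\le z\le w\le1$,
\[
\Gamma(w,z)\le h(z)+(1-z)\log2\qquad\text{and}\qquad\Gamma(w,z)\le\frac32z\log\frac ez.
\]
\end{lem}

\begin{proof}
Write
\[
\Gamma=\big(\eta(1-w)+\eta(w-z)+\eta(z)\big)+\big(\eta(z)+z-\eta(w)-w\big).
\]
The first bracket is at most $h(z)+(1-z)\log2$ by \eqref{eq:gibbs}. The second is at most $0$, because $\eta(t)+t$ increases on $[0,1]$. This proves the first bound.

For the second bound, we have $\eta(1-w)\le w-w^2/2$, and $\eta(w-z)-\eta(w)\le z(1+\log w)$ by concavity. Hence
\[
\Gamma\le2z+2\eta(z)+z\log w-w^2/2.
\]
The right side is largest at $w=\sqrt z$, where it equals $\frac32z\log(e/z)$.
\end{proof}

The second lemma concerns the degrees to which parts (ii) and (iii) of Theorem \ref{thm:main} apply.

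\begin{lem}\label{lem:degrees}
For each large $k$, at most one integer $d$ satisfies $k_d=k$ and $\Phi(d,k)<C_0/d$. There are infinitely many integers $d$ with $\Phi(d,k_d)\le\eps_0/d$.
\end{lem}

\begin{proof}
By \eqref{eq:deriv}, increasing $d$ by $1$ decreases $\Phi(d,k)$ by $(1+o_d(1))/(2k)$, which exceeds $C_0/d$. This proves the first statement.

For large real $k$, let $d(k)$ be the root of $\Phi(\cdot,k)$ between $k\log k$ and $3k\log k$. Implicit differentiation, with \eqref{eq:deriv} and the bounds that follow it, gives $d'(k)\to\infty$ and $d''(k)=O(\log k/k)$. So the differences $a_k=d(k+1)-d(k)$ tend to infinity in steps of size $O(\log k/k)$. In particular, $a_k-2/\log^2k$ crosses an integer infinitely often.

Suppose that a crossing occurs at $k_0$, and put $\delta=1/\log^2k_0$. For the next $\lceil1/\delta\rceil+1$ values of $k$, the fractional part of $a_k$ stays in $[\delta,3\delta]$. Over this range $d(k)$ makes a full turn modulo $1$ in steps of length at most $3\delta$, so one of its fractional parts is at most $3\delta$. For that $k$, let $d=\lfloor d(k)\rfloor$. By \eqref{eq:deriv}, we have $0\le\Phi(d,k)=O(1/(k\log^2k))$ and $\Phi(d,k-1)<0$. Thus $k_d=k$, and $\Phi(d,k_d)\le\eps_0/d$ when $k_0$ is large.
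\end{proof}

\end{document}
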